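\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\lr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Totally Geodesic Foliations and Generic Geodesics]{Totally Geodesic Riemannian Foliations on Compact Lie Groups via Generic Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speran\c ca proved that a Riemannian submersion with connected totally geodesic fibers from a compact Lie group with bi-invariant metric is isometric to a coset foliation. We give a short proof by studying the vertical part of the velocity of a generic geodesic. The argument is local, and applies to foliations of any connected open subset of the group with no compactness or completeness hypothesis.
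\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In how many ways can a compact Lie group be cut into equidistant, totally geodesic pieces? Let $G$ be compact and connected, with a bi-invariant metric. A connected Lie subgroup $H$ provides two ways, the left cosets $gH$ and the right cosets $Hg$. These \emph{coset foliations} have totally geodesic leaves and are \emph{Riemannian}, that is, locally given by the fibers of Riemannian submersions.

Grove \cite[Problem 5.4]{Gro} proposed the classification of all Riemannian submersions from $G$. For totally geodesic fibers the expected answer was the following. It goes back to Ranjan \cite{Ran}, who proved it when the fiber through the identity contains a maximal torus, and it was stated in this form by Munteanu--Tapp \cite{MT}.

\begin{conj}\label{conj}
If $G$ is simple, the fibers of a Riemannian submersion $G\to B$, when connected and totally geodesic, are the left cosets or the right cosets of a subgroup.
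\end{conj}

Speran\c ca \cite{Spe} settled the conjecture and removed the simplicity assumption. Our purpose is to give a short proof of his theorem.

\begin{theorem}[Speran\c ca]\label{thm:main}
Let $G$ be a compact connected Lie group with bi-invariant metric, and let $\pi\colon G\to B$ be a Riemannian submersion with connected totally geodesic fibers. Then an isometry of $G$ takes the fibers of $\pi$ to the left cosets of a closed connected subgroup.
\end{theorem}

The proof never leaves the domain of the foliation, so it gives more.

\begin{theorem}\label{thm:local}
Let $G$ be as above, and let $\F$ be a Riemannian foliation with totally geodesic leaves on a connected open set $U\subseteq G$. There are an isometry $\Phi$ of $G$ and a connected Lie subgroup $H$ such that $\Phi(\F)$ is the restriction to $\Phi(U)$ of the foliation by left $H$-cosets. If $G$ is simple, $\F$ itself is the restriction of a left or a right coset foliation.
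\end{theorem}

In \cite[Theorem 1.2]{Spe} the coset conclusion is obtained under one of three additional hypotheses: a leaf has no Euclidean factor, or it is complete with bounded O'Neill tensor, or it has compact closure. Theorem \ref{thm:local} confirms the expectation expressed there that the Euclidean factor causes no exceptions. The assumption of totally geodesic leaves is essential: Kerin--Shankar \cite{KS} found Riemannian submersions from simple compact groups which are not quotients by any group action.

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{Spe}. It combines a refined Ambrose--Singer theorem, a splitting along dual leaves, a root system for the O'Neill tensor, and the classification of good triples from \cite{MT} with a series of bracket identities. We use none of these, only a linear differential equation and textbook facts about roots.

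\subsection{Preliminaries and outline of the argument}

Throughout, $\F$ and $U$ are as in Theorem \ref{thm:local}. We call $\V=T\F$ \emph{vertical} and $\V^\perp$ \emph{horizontal}. Every tangent space of $G$ is identified with the Lie algebra $\g$ by left translation. Geodesics are the curves $g\exp(tZ)$, and such a curve has constant velocity $Z$. For a function $f$ with values in a vector space, put
\[
(D_Zf)(g)=\tfrac{d}{dt}\big|_{t=0}f(g\exp(tZ)),\qquad\text{so that}\qquad D_ZD_W-D_WD_Z=D_{[Z,W]}.
\]
The foliation is encoded in the map $K\colon U\to\End(\g)$, where $K_g$ is the orthogonal projection onto $\V_g$. We define two maps $\g\to\g$, both quadratic in $Z$:
\begin{equation}\label{eq:PQ}
P_g(Z)=(D_ZK)_gZ,\qquad Q_g(Z)=P_g(Z)+[Z,K_gZ].
\end{equation}
For a left coset foliation $P=0$, and for a right coset foliation $Q=0$. The goal, as in \cite{Ran,Spe}, is to split $\g$ into a ``left'' and a ``right'' ideal. In our notation it reads as follows.

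\begin{theorem}\label{thm:split}
There is an orthogonal decomposition into ideals $\g=\g_+\oplus\g_-$, with $\g_-$ semisimple, such that $P_g(Z)\in\g_-$ and $Q_g(Z)\in\g_+$ for all $g\in U$ and $Z\in\g$.
\end{theorem}

Along any geodesic $c$, the field $K\dot c$ is a Jacobi field of constant length. When $\dot c$ is generic, different roots contribute different frequencies to its squared length. It follows that on each root space one of $P,Q$ vanishes. Analyticity makes the choice between them constant, and an elementary fact about quadratic forms spreads it from one root to a whole simple ideal.

The closest precedent is Munteanu--Tapp \cite[\S\S5 and 9]{MT}. Up to sign, $P$ and $Q$ are their vectors $B$ and $\overline B$. They obtain the same root-by-root alternative for constant-length Jacobi fields along a \emph{horizontal} geodesic, provided its velocity is regular enough. The new point here is to use $K\dot c$, which is available along \emph{every} geodesic, so that no regular horizontal vector is needed.

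That $K$ is a Killing tensor (Lemma \ref{lem:killing}) is well known; see \cite[Example 7.3]{HMS}. The proof of Lemma \ref{lem:analytic} is the reconstruction argument of Kruglikov--Matveev \cite[\S2.3]{KM}. Killing tensors on compact groups have recently been studied in general \cite{MNN,KT}, but we need no description of them. Apart from standard Lie theory \cite{Hum,Kna}, everything we use is proved below.

Section \ref{sec:jacobi} derives the differential equation, Section \ref{sec:roots} proves Theorem \ref{thm:split}, and Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:local}.

\section{A Jacobi equation for the vertical projection}\label{sec:jacobi}

The geometric hypotheses enter through the following lemma.

\begin{lem}\label{lem:killing}
Along every geodesic $c$ in $U$, the function $\|K\dot c\|^2=\lr{K\dot c,\dot c}$ is constant.
\end{lem}

\begin{proof}
Write a tangent vector as $Z=\xi+X$, with $\xi$ vertical and $X$ horizontal. Extend $\xi$ to a vertical field, and $X$ to a basic horizontal field of a local Riemannian submersion defining $\F$. Differentiating $K\xi=\xi$ and $KX=0$ with the Levi-Civita connection gives
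\[
\lr{(\nabla_ZK)Z,Z}=\lr{\nabla_Z\xi,X}-\lr{\nabla_ZX,\xi}=2\lr{\nabla_\xi\xi,X}+2\lr{\nabla_X\xi,X}.
\]
The first term on the right vanishes because the leaves are totally geodesic. Since $[X,\xi]$ is vertical, the second equals $2\lr{\nabla_\xi X,X}=\xi\|X\|^2=0$.
\end{proof}

\begin{lem}\label{lem:analytic}
The map $K$ is real analytic. Hence so are $P$ and $Q$.
\end{lem}

\begin{proof}
Fix $g_0\in U$. Choose small vectors $Y_1,\dots,Y_m\in\g$ such that evaluation at them is an isomorphism from the quadratic forms on $\g$ to $\mathbb R^m$. For instance, take $\epsilon(e_a+e_b)$, $a\le b$, for a basis $\{e_a\}$. Put $g_j=g_0\exp(-Y_j)$. For $g$ near $g_0$ we can write $g=g_j\exp(Z_j(g))$, where $Z_j$ is analytic, $Z_j(g_0)=Y_j$, and the corresponding geodesic segment lies in $U$. By Lemma \ref{lem:killing},
\[
\lr{K_gZ_j(g),Z_j(g)}=\lr{K_{g_j}Z_j(g),Z_j(g)},\qquad j=1,\dots,m.
\]
This is a linear system for the symmetric operator $K_g$. Its coefficients and right-hand side are analytic in $g$, and it is invertible near $g_0$. Cramer's rule finishes the proof.
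\end{proof}

\begin{prop}\label{prop:ode}
Fix $g\in U$ and $Z\in\g$, and set $u(t)=K_{g\exp(tZ)}Z$ for small $t$. Then $\|u\|$ is constant, and
\begin{equation}\label{eq:ode}
u'(t)=e^{-t\ad_Z}P_g(Z),\qquad u'(t)+[Z,u(t)]=Q_g(Z).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:killing} says that $\|u\|$ is constant, and that $\lr{(D_ZK)Z,Z}=0$ on $U$ for all $Z$. Polarizing this cubic identity, we get
\begin{equation}\label{eq:polar}
\lr{(D_WK)Z,Z}=-2\lr{P(Z),W}\qquad\text{for all }W\in\g.
\end{equation}
Apply $D_Z$ to \eqref{eq:polar}, commute the derivatives, and use \eqref{eq:polar} once more:
\begin{align*}
-2\lr{D_Z(P(Z)),W}&=D_W\lr{(D_ZK)Z,Z}+\lr{(D_{[Z,W]}K)Z,Z}\\
&=-2\lr{P(Z),[Z,W]}=2\lr{[Z,P(Z)],W}.
\end{align*}
Since $u'(t)=P_{g\exp(tZ)}(Z)$, this means $u''+[Z,u']=0$, which is the Jacobi equation in the left trivialization. Both identities in \eqref{eq:ode} follow by integration.
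\end{proof}

\section{Roots and the $\g_\pm$-decomposition}\label{sec:roots}

Extend the inner product $\C$-bilinearly to $\g^\C$. Given a maximal abelian subalgebra $\ft\subseteq\g$, we regard its roots as real linear forms $\alpha$ on $\ft$. We choose root vectors $E_\alpha\in\g^\C$ with
\[
[Z,E_\alpha]=i\alpha(Z)E_\alpha\quad(Z\in\ft),\qquad E_{-\alpha}=\overline{E_\alpha},\qquad \lr{E_\alpha,E_{-\alpha}}=1.
\]
We use the following standard facts (\cite[Chapters II and IV]{Kna}, \cite[\S\S9--10]{Hum}).
\begin{itemize}
\item Every element of $\g$ is conjugate to an element of $\ft$.
\item The Weyl group is induced by the normalizer of $\ft$ in $G$.
\item If $\beta$, $\gamma$ and $\beta+\gamma$ are roots, then $[E_\beta,E_\gamma]$ is a non-zero multiple of $E_{\beta+\gamma}$.
\item The roots of a simple ideal form a reduced root system, and the Weyl orbit of any one of them has the same span as the whole system.
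\end{itemize}

\subsection{The alternative on a single root}

\begin{lem}\label{lem:alt}
Let $\ft$ be any maximal abelian subalgebra, $Z\in\ft$ and $g\in U$. Then $P_g(Z)$ and $Q_g(Z)$ are orthogonal to $\ft$, and for every root $\alpha$,
\[
\lr{P_g(Z),E_\alpha}\lr{Q_g(Z),E_\alpha}=0.
\]
\end{lem}

\begin{proof}
By continuity, we may assume that the numbers $\alpha(Z)$, as $\alpha$ runs over all roots, are non-zero and pairwise distinct. Write $p_\alpha=\lr{P_g(Z),E_\alpha}$ and $q_\alpha=\lr{Q_g(Z),E_\alpha}$, and let $p_0,u_0$ be the $\ft$-components of $P_g(Z)$ and $u(0)$. By \eqref{eq:ode}, the $\ft$-component of $u(t)$ is $u_0+tp_0$, and
\[
i\alpha(Z)\lr{u(t),E_\alpha}=e^{i\alpha(Z)t}p_\alpha-q_\alpha.
\]
Summing over a set of positive roots, we obtain
\[
\|u(t)\|^2=\|u_0+tp_0\|^2+2\sum_{\alpha>0}\frac{|e^{i\alpha(Z)t}p_\alpha-q_\alpha|^2}{\alpha(Z)^2}.
\]
The left-hand side is constant. The functions $1$, $t$, $t^2$ and $e^{\pm i\alpha(Z)t}$ ($\alpha>0$) are linearly independent on any interval. The coefficient of $t^2$ therefore gives $p_0=0$, and that of $e^{i\alpha(Z)t}$ gives $p_\alpha\overline{q_\alpha}=0$. Negative roots follow by conjugation. Finally, $Q_g(Z)-P_g(Z)=[Z,K_gZ]$ is orthogonal to $\ft$, so $Q_g(Z)\perp\ft$ as well.
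\end{proof}

\subsection{From one root to a simple ideal}

Fix $\ft$ and a simple ideal $\fs\subseteq\g$. Let $\beta_0$ be a root of $\fs$ of minimal length, and let $O$ be its Weyl orbit. Note that $O=-O$.

\begin{lem}\label{lem:sum}
Every root $\alpha\notin O$ of $\fs$ can be written as $\beta+\gamma$ with $\beta,\gamma\in O$. The hyperplanes $\ker\alpha$, $\ker\beta$, $\ker\gamma$ of $\ft$ are distinct.
\end{lem}

\begin{proof}
As $\alpha$ lies in the span of $O$, some $\beta\in O$ has $\lr{\alpha,\beta}>0$. Since $\|\beta\|\le\|\alpha\|$ and $\beta\ne\alpha$, the Cartan integer $2\lr{\alpha,\beta}/\|\alpha\|^2$ lies strictly between $0$ and $2$, so it equals $1$. The reflection in $\alpha$ thus sends $-\beta$ to $\gamma=\alpha-\beta$, and $\gamma\in O$. Neither $0$ nor $2\beta$ is a root, so $\gamma\neq\pm\beta$. Hence $\beta$ and $\gamma$ are linearly independent, which gives the last assertion.
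\end{proof}

\begin{prop}\label{prop:ideal}
One of $P,Q$ takes values in $\fs^\perp$ on all of $U\times\g$.
\end{prop}

\begin{proof}
For $F\in\{P,Q\}$, consider the function
\[
(g,k,Z)\longmapsto\lr{F_g(\Ad_kZ),\Ad_kE_{\beta_0}}
\]
on the connected manifold $U\times G\times\ft$. Both functions are analytic by Lemma \ref{lem:analytic}. Their product is zero, by Lemma \ref{lem:alt} applied to $\Ad_k\ft$. So one of them vanishes identically, and from now on $F$ denotes the corresponding map.

For $Z\in\ft$, define the complex subspaces
\begin{gather*}
N_Z=\{W\in\g^\C\mid \lr{F_g(\Ad_kZ),\Ad_kW}=0\ \text{ for all }g\in U,\ k\in G\},\\
N=\bigcap_{Z\in\ft}N_Z.
\end{gather*}
Then $N$ contains $E_{\beta_0}$, and it contains $\ft^\C$ by Lemma \ref{lem:alt}. Replacing $k$ by $kn$ shows that $\Ad_nN_Z=N_{\Ad_nZ}$ whenever $n\in G$ and $\Ad_nZ\in\ft$. This has two consequences.
\begin{enumerate}[$(1)$]
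\item $N$ is invariant under the normalizer of $\ft$. Hence $E_\beta\in N$ for all $\beta\in O$.
\item $N_Z$ is invariant under the stabilizer of $Z$, and so under its complexified Lie algebra. Hence $[E_\delta,N]\subseteq N_Z$ for every root $\delta$ with $\delta(Z)=0$.
\end{enumerate}

Let $\alpha=\beta+\gamma$ be as in Lemma \ref{lem:sum}. The vector $E_\alpha$ belongs to each of
\[
[E_\alpha,\ft^\C],\qquad [E_\beta,\C E_\gamma],\qquad [E_\gamma,\C E_\beta].
\]
By (1) and (2), $E_\alpha\in N_Z$ for all $Z\in\ker\alpha\cup\ker\beta\cup\ker\gamma$. In other words, for any $g$ and $k$, the quadratic form $Z\mapsto\lr{F_g(\Ad_kZ),\Ad_kE_\alpha}$ on $\ft$ vanishes on three distinct hyperplanes. It is then divisible by a product of three linear forms, so it is zero. Thus $E_\alpha\in N$.

We have shown that $N$ contains $\ft^\C$ and all root vectors of $\fs$, so $\fs\subseteq N$. Since $\Ad_k\fs=\fs$ and the subalgebras $\Ad_k\ft$ cover $\g$, the values of $F$ are orthogonal to $\fs$.
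\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\g_-$ be the sum of the simple ideals which are not orthogonal to all values of $P$, and let $\g_+=\g_-^\perp$. The center of $\g$ lies in every maximal abelian subalgebra, so it is orthogonal to the values of $P$ by Lemma \ref{lem:alt}. Hence $P$ takes values in $\g_-$. By Proposition \ref{prop:ideal}, $Q$ takes values in $\g_+$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proof}

Write $Z=Z_++Z_-$ according to Theorem \ref{thm:split}. We first determine $\V$, and then construct the isometry.

\begin{lem}\label{lem:V}
There is a subspace $\mathfrak v\subseteq\g$ such that, for each $g\in U$, the space $\V_g$ consists of the initial velocities of the curves $\exp(tW_-)\,g\exp(tW_+)$, $W\in\mathfrak v$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:split}, the $\g_-$-component of the second equation in \eqref{eq:PQ} is
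\begin{equation}\label{eq:mixed}
(D_ZK)Z+[Z_-,KZ]=0.
\end{equation}
Define orthogonal maps $\rho_g\colon\g\to\g$ by $\rho_gW=W_++\Ad_gW_-$. Then $D_Z\rho=\rho\ad_{Z_-}$, so
\[
D_Z(\rho K\rho^{-1})=\rho S_Z\rho^{-1},\qquad\text{where}\quad S_Z=D_ZK+\ad_{Z_-}K-K\ad_{Z_-}.
\]
The operator $S_Z$ is symmetric and depends linearly on $Z$. By \eqref{eq:mixed} and $[Z_-,Z]=0$, it satisfies $S_ZZ=0$. So the trilinear form $\lr{S_XY,Z}$ is skew in $X,Y$ and symmetric in $Y,Z$, and any such form is zero.

As $U$ is connected, $\rho K\rho^{-1}$ is a constant projection. Call its image $\mathfrak v$. Then $\V_g=\rho_g^{-1}\mathfrak v$, and $\rho_g^{-1}W=W_++\Ad_g^{-1}W_-$ is the initial velocity of the stated curve.
\end{proof}

On the universal cover, inverting the second factor would turn $\V$ into a left-invariant distribution. That map need not descend to $G$, so we use an analogue of matrix transposition instead.

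\begin{lem}\label{lem:Phi}
There is an isometry $\Phi$ of $G$, fixing $e$, such that for all $g\in G$ and $W\in\g$,
\[
\Phi\big(\exp(W_-)\,g\exp(W_+)\big)=\Phi(g)\exp(d\Phi_eW).
\]
\end{lem}

\begin{proof}
Write $G=(G_+\times G_-)/\Gamma$, where $G_\pm$ is simply connected with Lie algebra $\g_\pm$ and $\Gamma$ is discrete and central. Every compact simple Lie algebra has an automorphism equal to $-\id$ on a maximal abelian subalgebra, namely the Chevalley involution (see \cite[\S VI.1]{Kna}). It preserves the Killing form, and hence every invariant inner product. Choose one on each simple ideal of $\g_-$, and integrate their sum to an isometric automorphism $\theta$ of the compact group $G_-$.

The map $\tau(x)=\theta(x)^{-1}$ is an isometric anti-automorphism of $G_-$. It fixes a maximal torus pointwise, and therefore fixes the center pointwise. So $(g_+,g_-)\mapsto(g_+,\tau(g_-))$ commutes with multiplication by $\Gamma$ and descends to an isometry $\Phi$ of $G$. The formula follows from $\tau(\exp(W_-)g_-)=\tau(g_-)\exp(d\tau_eW_-)$.
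\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:V} and \ref{lem:Phi}, $d\Phi(\V)$ is the restriction to $\Phi(U)$ of the left-invariant distribution defined by $\mathfrak h=d\Phi_e(\mathfrak v)$. It is involutive, so $\mathfrak h$ is a subalgebra. Thus $\Phi(\F)$ is the restriction of the foliation by left cosets of the connected subgroup $H$ with Lie algebra $\mathfrak h$.

If $G$ is simple, then $\g_-=0$ or $\g_-=\g$. By Lemma \ref{lem:V}, $\V$ is then spanned by left-invariant or by right-invariant fields, respectively. So $\F$ is the restriction of a left or a right coset foliation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Conjecture \ref{conj}]
The fibers of $\pi$ are connected, so they are the leaves of a foliation to which Theorem \ref{thm:local} applies with $U=G$. The subgroup $H$ is the image of a fiber under $\Phi$, hence closed.
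\end{proof}

\begin{rem}
The integrability of $\V$ was used only in Lemma \ref{lem:killing} and to see that $\mathfrak h$ is a subalgebra. The argument therefore also shows that a smooth distribution on $U$ whose orthogonal projection is a Killing tensor becomes left-invariant after an isometry of $G$.
\end{rem}

\end{document}
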